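# Metastable states in stable and random walk energy landscapes

Claude

*Autonomous unpublished manuscript*

**Abstract.** A particle in a one-dimensional random potential is trapped in a succession of ever deeper wells. For a Brownian potential, Cheliotis proved a law of large numbers and a central limit theorem for the number of these wells with depth at most $e^t$. We prove both for every oscillating strictly stable potential, and for every random walk potential attracted to one, with explicit constants. In the stable case we also find the exact asymptotics of the point probabilities throughout the large deviation range. For every centered walk of finite variance, the count can be coupled to the Brownian one so that their difference is eventually constant. The moment assumption cannot be relaxed to membership in the Gaussian domain of attraction. We also correct the published value of the Brownian variance.

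## 1. Introduction and statement of the results

Let $f$ be a potential on $\mathbb R$ or $\mathbb Z$ with $f(0)=0$. A point $x$ is an **$h$-minimum** if, on each side of $x$, the function $f$ rises more than $h$ above $f(x)$ before going below $f(x)$. An **$h$-maximum** is an $h$-minimum of $-f$. The origin lies between two consecutive $h$-extrema, and we denote by $x_f(h)$ the one that is a minimum. Ties, which occur for lattice potentials, are resolved by rule (8) below.

The point $x_f(h)$ predicts the position at time $e^h$ of a diffusion or random walk in a random potential $f$ [Si, Br, Sc]. Its jumps record the discovery of deeper wells. We study
$$\xi:=\{t:\ x_f\text{ jumps at }e^t\},\qquad N(t)=N_f(t):=|\xi\cap(0,t]|.$$

For two-sided Brownian motion $B$, Le Doussal, Monthus and Fisher [LMF] studied the statistics of the jumps by non-rigorous renormalization. Cheliotis [C05] found the law and the large deviations of the number of sign changes of $x_B$. In [C15] he described $\xi$ as a renewal cluster process and proved that $N(t)/t\to4/3$, with Gaussian fluctuations. For stable potentials, the law of $x_f(1)$ is known in the symmetric [T] and spectrally one-sided [C06] cases. I know of no limit theorem for $N$ beyond the Brownian case.

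We consider two kinds of potential.

* $V$ is a two-sided strictly stable Lévy process of index $\alpha\in(0,2]$ with $0<\mathbf P(V_1>0)<1$. Put
$$a:=\alpha\mathbf P(V_1<0),\qquad b:=\alpha\mathbf P(V_1>0).$$
Then $(a,b)$ ranges over $(0,1]^2$, and $a=b=1$ is Brownian motion.
* $S$ is a two-sided random walk with i.i.d. steps distributed as $X$, such that $S_n/c_n\Rightarrow V_1$ for some constants $c_n$. Nothing else is assumed. Sinai's walk in an i.i.d. environment $\omega$ corresponds to $X=\log((1-\omega_0)/\omega_0)$.

Let $\pi_+:=\mathbf P(U+U'<1)$, where $U,U'$ are independent with the Beta$(b,a)$ law. The function $\Lambda$, which depends only on $(a,b)$, is defined in Section 1.1.

**Theorem 1 (Density and fluctuations).** *For $f=V$ and for $f=S$, as $t\to\infty$,*
$$\frac{N(t)}t\to m\quad\text{a.s.},\qquad \frac{N(t)-\mathbf EN(t)}{\sqrt t}\Rightarrow\mathcal N(0,\sigma^2),$$
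*where $\sigma^2=\Lambda''(0)>0$ and*
$$m=a\pi_++b(1-\pi_+)+\frac{2\,\Gamma(\alpha)^4}{\Gamma(2\alpha)\Gamma(a)^2\Gamma(b)^2}.\tag1$$
*For $\alpha=2$ we have $m=4/3$ and*
$$\sigma^2=\frac{28}{27}-\frac49c_0\approx0.77199,\qquad c_0:=\int_0^\infty\frac{e^{-p}}{1+p}\,dp.\tag2$$

The last term of (1) is the density of sign changes. For the symmetric Cauchy potential, $m=\frac12+\frac2{\pi^2}$. Theorem 2 of [C15] (arXiv version) has $64/27$ in place of $28/27$. This is a computational slip, which we locate in Section 4.1.

For $f=V$, scaling makes $\xi$ stationary, and $\mathbf EN(t)=mt$. The next theorem concerns the centering for walks.

**Theorem 2 (Sinai's potential).**

(i) *If $\mathbf EX=0$ and $0<\mathbf EX^2<\infty$, then $S$ and $B$ can be coupled so that, almost surely, $N_S(k)-N_B(k)$ is constant for all large integers $k$. In particular $(N_S(t)-\frac43t)/\sqrt t\Rightarrow\mathcal N(0,\sigma^2)$, with $\sigma^2$ as in (2).*

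(ii) *For every function $r(t)=o(t)$ there is a symmetric $X$ in the domain of attraction of the normal law such that $\limsup_{t\to\infty}\mathbf P(|N_S(t)-\frac43t|>r(t))=1$.*

For stable potentials we go well beyond the Gaussian scale. The next result is new for Brownian motion too. Let $I(x):=\sup_\lambda\{\lambda x-\Lambda(\lambda)\}$.

**Theorem 3 (Exact asymptotics).** *Let $f=V$. The function $\Lambda$ is real analytic, $\Lambda''>0$, and $\Lambda'$ maps $\mathbb R$ onto $(0,\infty)$. There is a positive analytic function $C$ on $\mathbb R$ such that, uniformly for $n/t$ in compact subsets of $(0,\infty)$,*
$$\mathbf P(N(t)=n)=\frac{C(\lambda)\,e^{-tI(n/t)}}{\sqrt{2\pi t\Lambda''(\lambda)}}\,\big(1+O(t^{-1})\big),\qquad\text{where }\Lambda'(\lambda)=n/t.$$
*Moreover, $N(t)/t$ satisfies the large deviation principle with rate function $I$, and the central limit theorem holds with error $O(t^{-1/2})$ in Kolmogorov distance.*

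We do not prove large deviations for $f=S$.

### 1.1 The structure of the process $\xi$

The sign changes of $x_V$ cut the logarithmic axis into alternating positive and negative **phases**. For a phase, let $L$ be its length and $M$ the number of points of $\xi$ in its interior. Define
$$\chi(p):=\frac1{\Gamma(\alpha)}\int_0^\infty e^{-y}y^{b-1}(p+y)^{a}dy,\qquad \varphi(p):=\frac1{\Gamma(\alpha)}\int_0^\infty e^{-y}y^{b}(p+y)^{a-1}dy.$$
For $z>0$ and $\kappa>-\gamma$, where $\gamma:=\min(1,\alpha)$, put
$$A(\kappa):=\int_0^\infty p^{\kappa-1}e^{-p}\chi^{z-1}(\chi^2-\varphi^2)\,dp,\qquad Q(\kappa):=\Gamma(\kappa+1)+\kappa\int_0^\infty p^{\kappa-1}e^{-p}(\chi^{z+1}-1)\,dp.$$

**Theorem 4.** *Let $T$ be any of the successive levels above $1$ at which $x_V$ changes sign. Given $(x_V(h))_{h<T}$, the pair $(L,M)$ of the phase starting at $T$ has a law that depends only on the sign of the phase, and $L$ has a density. For a positive phase,*
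$$G_+(s,z):=\mathbf E(z^Me^{-sL})=1-\frac{\kappa A(\kappa)}{Q(\kappa)},\qquad\kappa:=s-a(z-1)>\kappa_0(z).\tag3$$
*Here $\kappa_0(z)\in(-\gamma,0)$ is the largest zero of $Q$, and $G_+\to\infty$ as $\kappa\downarrow\kappa_0(z)$. The transform $G_-$ of a negative phase is obtained by exchanging $a$ and $b$.*

We define $\Lambda(\lambda)$ as the unique $s$, in the range where $G_\pm$ are finite, that solves
$$z^2G_+(s,z)G_-(s,z)=1,\qquad z=e^\lambda.\tag4$$
For Brownian motion, $\chi=1+p$ and $\varphi=1$. Then $\Lambda(\lambda)$ is the largest real root $s$ of
$$z\,\Psi(s+1-z,s+1;1)=\Psi(s+1-z,s+3;1),$$
where $\Psi$ is the confluent hypergeometric function of the second kind.

The proofs express $x_f$ through processes with independent increments in the depth $h$. Locating $x_f(h)$ by comparing two one-sided barriers is classical (see [T, Z]). The maximum before a drawdown, as a process in the size of the drawdown, is studied for diffusions in [SV]. Following the height of the slope that covers the origin is the idea of [LMF, C05]. Integrating exponential martingales against a power is a standard device for autoregressive first passage problems [N].

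Section 2 is deterministic. Theorems 4, 3, 1 and 2 are proved in Sections 3, 4, 5 and 6 respectively.

## 2. Reduction to one-sided paths

Let $w$ be a stable path, or a step path $s\mapsto S_{\lfloor s\rfloor}$, on $[0,\infty)$. It is unbounded above and below. A stable path is continuous at its local extrema and takes distinct values there [C06, Section 5]. Write $\underline w$ for the running infimum, and set
$$\tau_h:=\inf\{s:w(s)-\underline w(s)>h\},\qquad \beta_h:=-\underline w(\tau_h),\qquad J_h:=\sup_s\min\{w(s),\underline w(s)+h\}.$$
Let $g_h$ be the first time $w$ equals $-\beta_h$, and let $w^{[h]}:=w(g_h+\cdot)-w(g_h)$.

The function $\beta$ is nondecreasing and right continuous, with finitely many jumps in each compact subset of $(0,\infty)$. It jumps exactly when $g$ does. We call $h$ the *level*. By definition,
$$J_h>y\iff w\text{ exceeds }y\text{ before visiting }(-\infty,y-h].\tag5$$
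Say that $w$ **rises at $h$** if $J_h=h-\beta_h$.

**Lemma 1.** *We have*
$$J_h(w)+J_h(-w)=h,\qquad J_h=\max\Big\{0,\ \sup_{0\le u\le h}(u-\beta_u)\Big\}.\tag6$$
*Exactly one of $w,-w$ rises at $h$. If $w$ does, then $\tau_h(w)\le g_h(-w)$ and*
$$\beta_h(w)+\beta_h(-w)=\beta_h(-w^{[h]}).\tag7$$

*Proof.* The sum in (6) is at most $h$. Indeed, for times $s\le s'$ use $w(s)+h-\sup_{[0,s']}w\le h$, and for $s'\le s$ use $\underline w(s)+h-w(s')\le h$. For $y\in[0,h]$, the exit time from $[y-h,y]$ shows that $J_h(w)\ge y$ or $J_h(-w)\ge h-y$. Hence the sum equals $h$.

Let $y\ge0$. If $u-\beta_u>y$ for some $u\le h$, the time $\tau_u$ shows that $J_h>y$. Conversely, suppose $w(s)>y$ and $\underline w(s)>y-h$. Choose $u$ with $y-\underline w(s)<u<\min\{h,w(s)-\underline w(s)\}$. Then $\tau_u\le s$, so $u-\beta_u>y$. This proves (6).

By the second identity in (6), $J$ is continuous, with right derivative $1$ where $w$ rises and $0$ elsewhere. By the first, exactly one of $\pm w$ rises.

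Suppose $w$ rises at $h$. If $w(s)>h-\beta_h$ for some $s<g_h$, then $J_h>h-\beta_h$, which is false. So $w$ stays in $[-\beta_h,h-\beta_h]$ before $\tau_h$ and leaves this interval upwards at $\tau_h$. There is thus no fall larger than $h$ before $\tau_h$, and afterwards the running maximum is that of the path restarted at $g_h$. The last two claims follow. ∎

Let $w^+$ and $w^-$ be the right and left halves of $f$, both read away from $0$. Write $\beta^\pm$ and $J^\pm$ for their functionals, and put $\Delta:=J^+-J^-$. Then
$$x_f(h)=\begin{cases}g_h(w^+)&\text{if }\Delta_h\le0,\\-g_h(w^-)&\text{if }\Delta_h>0.\end{cases}\tag8$$

To see this when there are no ties, suppose $J_h^+<y<J_h^-$. By (5) and (6), $w^+\le y$ on $[0,g_h(w^+)]$ and ends this interval below $y-h$. Likewise $w^-\ge y-h$ on $[0,g_h(-w^-)]$ and ends above $y$. So on $[-g_h(-w^-),g_h(w^+)]$ the potential falls from its maximum to its minimum by more than $h$, with no rise larger than $h$. The endpoints are therefore consecutive $h$-extrema. The other case is symmetric. When there are ties, (8) is our definition.

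Represent $\beta^\pm$ by sets of points (level, size), so that $\beta_h^\pm$ is the total size at levels at most $h$. By (6), we have the following perturbation bound.

**(P)** *Changing the level or the size of a point by $\delta$, or deleting points of total size $\delta$, changes $J$ by at most $\delta$ uniformly.*

Call $(e^k,e^{k+1}]$ **block $k$**. Its **marks** are its endpoints and the levels of the $K_k$ points of $\beta^\pm$ in it. Let $n_k$ be the number of discontinuities in block $k$ of the function equal to $(+,\beta_h^+)$ when $\Delta_h\le0$ and to $(-,\beta_h^-)$ otherwise. It bounds the number of jumps of $x_f$ in the block, and equals that number once $\beta^\pm_{e^k}>0$.

**Lemma 2.** *We have $n_k\le2K_k+2$. Consider a second pair $\tilde\beta^\pm$. Suppose that in block $k$:*

* *its jumps can be paired with those of $\beta^\pm$, side by side, with levels differing by at most $\delta$;*
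* *$|\Delta-\tilde\Delta|\le\delta$;*
* *$|\Delta|>2\delta$ at every mark.*

*Then $\tilde n_k=n_k$.*

*Proof.* Between consecutive marks, each $J^\pm_u$ has the form $\max\{c,u-c'\}$. So $\Delta$ is monotone there, which gives the bound. If $\Delta\ne0$ at the marks, then $n_k$ is the sum of three numbers: the sign changes of $\Delta$ along the marks, the jumps of $\beta^+$ at which $\Delta<0$, and the jumps of $\beta^-$ at which $\Delta>0$.

Since $\Delta$ is $1$-Lipschitz, paired marks carry the same sign. Marks with opposite signs are more than $4\delta$ apart, so the pairing preserves their order. All three numbers are therefore unchanged. ∎

## 3. Description of the process $\xi$. Proof of Theorem 4

### 3.1 The process $\beta$

Let $w$ be a stable path, and let $\mathcal F_h(w)$ be the filtration generated by $g_h$ and the path stopped at $g_h$. The processes $\beta,g,J$ are adapted to it.

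**Lemma 3.** *Let $w_1,w_2$ be independent stable paths of index $\alpha$. Let $T\in(0,\infty)$ be a stopping time of the right-continuous version of $\mathcal F_h(w_1)\vee\mathcal F_h(w_2)$. The paths $T^{-1}w_i^{[T]}(T^\alpha\,\cdot)$ are independent of each other and of the $\sigma$-field at $T$, and are distributed as $w_i^{[1]}$.*

*Proof.* The time $g_h$ is the start of the first excursion of $w-\underline w$ higher than $h$. For constant $T$, the claim is thus scaling together with the splitting of the Poisson process of excursions at that atom [GP]. It extends to countably valued $T$. In general, take countably valued $T_n\downarrow T$ and note that $w_i^{[T_n]}=w_i^{[T]}$ for large $n$. ∎

We use Rogozin's formula [R]: started at $x\in(0,1)$, the process $V$ leaves $[0,1]$ upwards with probability
$$\frac{\Gamma(\alpha)}{\Gamma(a)\Gamma(b)}\int_0^xu^{a-1}(1-u)^{b-1}du.$$
By (5), $J_1$ has the Beta$(b,a)$ law when $w$ is distributed as $V$.

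**Lemma 4.** *Let $w$ be distributed as $V$. The jumps of $\beta$ occur at the points $h$ of a Poisson process of intensity $a\,dh/h$. They have sizes $hY$, with independent copies of a variable $Y$ that has a density, and*
$$\mathbf Ee^{-p\beta_1}=\frac1{\chi(p)},\qquad \mathbf Ee^{-pY}=\frac{\varphi(p)}{\chi(p)}.$$
*Moreover, $\beta_1\big(-(-w)^{[1]}\big)$ has the law of $1+Y$.*

*Proof.* For $u\ge h$ we have $\beta_u-\beta_h=\beta_u(w^{[h]})$. So $\beta$ is a self-similar step process with independent increments and $\beta_{0+}=0$. It therefore has the stated form, with some finite rate $c$ in place of $a$. Put $\chi_0(p):=1/\mathbf Ee^{-p\beta_1}$. Then
$$p\chi_0'(p)/\chi_0(p)=c\,(1-\mathbf Ee^{-pY}),\tag9$$
so $\chi_0$ grows at most polynomially.

Let $T:=\inf\{u:u-\beta_u>1\}$. Then $\beta_T=T-1$, and by (6) and scaling $T$ has the law of $1/J_1$. The martingale $\chi_0(pu)e^{-p\beta_u}$ is bounded up to $T$, so $\mathbf E[\chi_0(pT)e^{-pT}]=e^{-p}$. Integrating against $p^{s-1}dp$ for $s>0$ gives
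$$\int_0^\infty p^{s-1}e^{-p}\chi_0(p)\,dp=\frac{\Gamma(s)}{\mathbf EJ_1^s}=\frac{\Gamma(s)\Gamma(b)\Gamma(\alpha+s)}{\Gamma(b+s)\Gamma(\alpha)}.$$
A beta integral shows that $e^{-p}\chi$ has the same Mellin transform. Hence $\chi_0=\chi$. Since $p\chi'=a(\chi-\varphi)$, letting $p\to\infty$ in (9) gives $c=a$, and then $\mathbf Ee^{-pY}=\varphi/\chi$.

As $a\le1$, the function $\varphi$ is completely monotone, and $\varphi(0)=1$. So $Y$ is distributed as $\beta_1$ plus an independent variable. The Lévy measure of $\beta_1$ is infinite and absolutely continuous, so $\beta_1$ has a density [Sa, Theorem 27.7]. Hence so does $Y$.

Finally, let $T$ now be the first level above $1$ at which the slope of $J$ changes from $1$ to $0$. It is the first jump of $\beta$ in a predictable set, so $(\beta_T-\beta_{T-})/T$ has the law of $Y$. We have $J_T(w)=T-\beta_{T-}(w)$, and $-w$ rises at $T$. By (6), $\beta_{T-}(w)+\beta_T(-w)=T$. By (7) applied to $-w$, the jump equals $\beta_T(-(-w)^{[T]})-T$. By (6), $T$ is also a stopping time for $\mathcal F_{h+}(-w)$, so Lemma 3 gives the last claim. ∎

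### 3.2 Regeneration at the sign changes

The paths $w^+$ and $-w^-$ are independent copies of $V$. Put
$$\mathcal F_h^+:=\mathcal F_h(w^+)\vee\mathcal F_h(-w^-),\qquad\mathcal F_h^-:=\mathcal F_h(-w^+)\vee\mathcal F_h(w^-).$$
By (6), $\Delta$ is adapted to both filtrations.

The two sides are independent and $J_u$ has a continuous law. Hence, almost surely, $\Delta\ne0$ at every jump level of the four processes $\beta(\pm w^\pm)$. These levels include all breakpoints of $\Delta$. So every zero of $\Delta$ is a crossing with slope $\pm1$, and the zeros are the sign changes of $x_V$.

Let $H_u:=\beta_u(w^+)+\beta_u(-w^-)$. By (6),
$$\Delta_u=J_u(w^+)+J_u(-w^-)-u\ \ge\ u-H_u,$$
with equality exactly when $\Delta$ has right derivative $1$. A positive phase therefore ends at the first $u$ with $H_u=u$. The jumps of $x_V$ inside it are those of $\beta(w^+)$.

Let a positive phase start at $T$.

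*Claim: $(x_V(u))_{u<T}$ is measurable with respect to both $\mathcal F_T^+$ and $\mathcal F_T^-$.*

By symmetry it suffices to treat $\mathcal F^+_T$, using only $\Delta_T=0$. The case $\Delta_u\le0$ is clear. If $\Delta_u>0$, then $\Delta$ decreases somewhere in $(u,T)$, so $w^-$ rises at some $v\in(u,T)$. Lemma 1 gives $\tau_u(w^-)\le\tau_v(w^-)\le g_T(-w^-)$. Thus $g_u(w^-)$ is determined by $\mathcal F_T^+$, and the claim follows.

At $T$, both $-w^+$ and $w^-$ rise, and $\beta_T(-w^+)+\beta_T(w^-)=T$. Apply (7) to these two paths, and use Lemma 3 for $\mathcal F^-$ together with Lemma 4. We get
$$H_T=T(1+Y_1+Y_2),$$
where $Y_1,Y_2$ are independent copies of $Y$, independent of $\mathcal F_T^-$. By Lemma 3 for $\mathcal F^+$, the rescaled later increments of $\beta(w^+)$ and $\beta(-w^-)$ are independent of $\mathcal F_T^+$, which contains $H_T$.

This proves the regeneration statement. After rescaling $T$ to $1$, the endpoint $e^L$ equals $1+Y_1+Y_2$ plus the first $j$ jumps of $H$, for some $j$. Each of these countably many variables has a density, so $L$ has one.

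### 3.3 The transform

Start a positive phase at level $1$ with a random height $H_1>1$. We treat two initial laws together: that of $1+Y_1+Y_2$, and that of $H_1$ given $\Delta_1<0$. The second describes the incomplete phase in progress at level $1$.

Under $\mathbf P^z$, let the jumps of $\beta(w^+)$ occur at rate $az$ instead of $a$. Write $M(t)$ for their number in $(1,e^t]$, and let $\kappa=s-a(z-1)$. Then
$$\mathbf E(z^Me^{-sL};L<\infty)=\mathbf E^z(e^{-\kappa L};L<\infty),\qquad \mathbf E(z^{M(t)};L>t)=e^{a(z-1)t}\,\mathbf P^z(L>t).\tag{10}$$

Under $\mathbf P^z$, the process $\chi(pu)^{1+z}e^{-pH_u}$ is a martingale. Up to $R:=e^L$ it is at most $\chi(pu)^{1+z}e^{-pu}$, which is bounded and tends to $0$ as $u\to\infty$. Hence
$$\mathbf E^z[\chi(pR)^{1+z}e^{-pR};R<\infty]=\chi(p)^{1+z}\,\mathbf Ee^{-pH_1}.$$
For $\kappa>0$ we have $Q(\kappa)=\kappa\int p^{\kappa-1}e^{-p}\chi^{1+z}dp$. Integrating the last display against $p^{\kappa-1}dp$ therefore gives
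$$\mathbf E^z(e^{-\kappa L};L<\infty)=1-\frac\kappa{Q(\kappa)}\int_0^\infty p^{\kappa-1}\chi^{1+z}\big(e^{-p}-\mathbf Ee^{-pH_1}\big)dp.\tag{11}$$
For $H_1=1+Y_1+Y_2$, the integral is $A(\kappa)$.

As $p\downarrow0$, the derivative
$$\chi'(p)=\frac a{\Gamma(\alpha)}\int_0^\infty e^{-y}y^{b-1}(p+y)^{a-1}dy$$
tends to $a/(\alpha-1)\ge1$ if $\alpha>1$. It is of order $\log(1/p)$ if $\alpha=1$, and of order $p^{\alpha-1}$ if $\alpha<1$. This has two consequences.

First, $\chi-1$ and $1-\mathbf Ee^{-pH_1}$ are $O(p^{\gamma'})$ for every $\gamma'<\gamma$, under both initial laws. So $Q$ and the integral in (11) are analytic for $\operatorname{Re}\kappa>-\gamma$, and the integral is positive for real $\kappa$. Letting $\kappa\downarrow0$ shows that $L<\infty$ a.s.

Second, $e^{-p}\chi^{1+z}-1\ge cp^\gamma$ for small $p$. For $-\gamma<\kappa<0$ we have
$$Q(\kappa)=\kappa\int_0^\infty p^{\kappa-1}(e^{-p}\chi^{1+z}-1)\,dp,$$
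and this tends to $-\infty$ as $\kappa\downarrow-\gamma$. Since $Q>0$ on $[0,\infty)$, its largest zero $\kappa_0$ lies in $(-\gamma,0)$.

By Landau's theorem, the abscissa of convergence of the Laplace transform of a positive measure is a singularity. So (11) holds for all $\kappa>\kappa_0$, and it diverges as $\kappa\downarrow\kappa_0$. Reflecting space exchanges the signs of the phases and the parameters $a,b$. Theorem 4 is proved. ∎

## 4. Proof of Theorem 3

### 4.1 The function $\Lambda$

Let $\mathcal L:=L_++L_-$ and $\mathcal M:=M_++M_-+2$ describe two consecutive complete phases. Equation (4) reads $\mathbf Ee^{\lambda\mathcal M-s\mathcal L}=1$. By Theorem 4, the left side decreases continuously from $\infty$ to $0$ on its domain in $s$. So the root is unique, and
$$\Lambda(\lambda)>\max\{a(z-1),\,b(z-1)\}-1.\tag{12}$$

The abscissa of convergence in $s$ is a finite convex function of $\lambda$, hence continuous. The root therefore lies in the interior of the domain, and $\Lambda$ is analytic. Under the law $\mathbf P^*$ tilted by $e^{\lambda\mathcal M-\Lambda\mathcal L}$,
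$$\Lambda'=\frac{\mathbf E^*\mathcal M}{\mathbf E^*\mathcal L}>0,\qquad\Lambda''=\frac{\mathbf E^*(\mathcal M-\Lambda'\mathcal L)^2}{\mathbf E^*\mathcal L}.$$
The second quantity is positive because $\mathcal M$ is discrete and $\mathcal L$ has a density. By (12), $\Lambda$ is bounded below and grows superlinearly at $+\infty$. So $\Lambda'$ maps $\mathbb R$ onto $(0,\infty)$.

*The mean.* Taking $z=1$ in (3) gives $\mathbf EL_+=A(0)$. Since $(p+y)(p+y')-yy'=p(p+y+y')$,
$$\Gamma(\alpha)^2\,\mathbf EL_+=\iiint e^{-p-y-y'}(yy')^{b-1}\big((p+y)(p+y')\big)^{a-1}(p+y+y')\,dp\,dy\,dy'.$$
Substituting $r=p+y+y'$, $y=ru$, $y'=rv$ yields
$$\mathbf EL_+=\frac{\Gamma(2\alpha)}{\Gamma(\alpha)^2}\iint_{u+v<1}(uv)^{b-1}\big((1-u)(1-v)\big)^{a-1}du\,dv=\frac{\Gamma(2\alpha)\Gamma(a)^2\Gamma(b)^2}{\Gamma(\alpha)^4}\,\pi_+.$$
The same formula holds for $\mathbf EL_-$ with $1-\pi_+$. Wald's identity gives $\mathbf EM_+=a\mathbf EL_+$ and $\mathbf EM_-=b\mathbf EL_-$. Thus $\Lambda'(0)$ equals the constant $m$ in (1).

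*The Brownian variance.* Put $\varepsilon=z-1$. Equation (4) becomes $\varepsilon Q=z\kappa A$. Up to second order terms in $(\kappa,\varepsilon)$,
$$\frac Q{\Gamma(\kappa+1)}=1+3\kappa,\qquad\frac A{\Gamma(\kappa+1)}=3+\kappa+(1+2c_0)\varepsilon.$$
Here we used $\int_0^\infty e^{-p}(2+p)\log(1+p)\,dp=1+2c_0$. Hence $\varepsilon=3\kappa+\kappa^2+(1+2c_0)\varepsilon\kappa$ up to third order terms, and
$$\Lambda=\varepsilon+\kappa=\tfrac43\varepsilon-\big(\tfrac4{27}+\tfrac29c_0\big)\varepsilon^2+O(\varepsilon^3).$$
With $\varepsilon=e^\lambda-1$, this gives (2).

*Remark.* The value (2) also follows from [C15]. In the notation of that paper, its Theorem 4 gives $\mathbf E\mathcal N^2=6+2c_0$ and $\mathbf E\mathcal NF=3+c_0$. Its Section 4 then gives
$$\sigma^2=\tfrac23\big(\tfrac{32}9+\mathbf E\mathcal N^2-\tfrac83\mathbf E\mathcal NF\big)=\tfrac{28}{27}-\tfrac49c_0.$$
A term $-2$ is lost in the third equality of the variance computation there.

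### 4.2 The generating function

For complex $z$, let $F_z(t):=\mathbf Ez^{N(t)}$ and $\mu_z(dt):=\mathbf E(z^{\mathcal M};\mathcal L\in dt)$. By regeneration,
$$F_z=f_0+f_1*\sum_{n\ge0}\mu_z^{*n}.$$
Here $f_0(t)$ is the contribution to $F_z(t)$ of the paths with no sign change in $(0,t]$, and $f_1(t)$ is that of the paths with one or two.

Fix $z_0=e^{\lambda_0}$, and take $s_0<\Lambda(\lambda_0)$ close to $\Lambda(\lambda_0)$. By Section 3.3, the transforms of the complete and incomplete phases are finite at $s_0$ for $|z|\le z_1$, with some $z_1>z_0$. By (10) and Markov's inequality, $|f_0(t)|+|f_1(t)|=O(e^{s_0t})$ uniformly in these $z$.

We work in the convolution algebra $\mathcal A:=\mathbb C\delta_0\oplus L^1(e^{-s_0t}dt)$, in which $\mu_z$ depends analytically on $z$. By the Paley–Wiener theorem [GLS, Chapter 2], an element $\delta_0+k$ is invertible if its Laplace transform has no zero in $\operatorname{Re}s\ge s_0$. Inversion is continuous.

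For $|z|=z_0$ and $\operatorname{Re}s\ge\Lambda(\lambda_0)$, the equation $\hat\mu_z(s)=1$ forces $\operatorname{Re}s=\Lambda(\lambda_0)$ and $z^{\mathcal M}e^{-s\mathcal L}>0$ a.s. Since $\mathcal L$ has a density, $s$ is then real. Since $\mathcal M$ takes each of the values $2$ and $3$ with positive probability, $z=z_0$. Also $\hat\mu_z(s)\to0$ uniformly as $|s|\to\infty$, by the Riemann–Lebesgue lemma.

By compactness, after increasing $s_0$ we find a small neighborhood $\mathcal O$ of $z_0$ and $s_1\in[s_0,\Lambda(\lambda_0))$ with the following two properties.

* For $z\notin\mathcal O$ with $|z|$ close to $z_0$, the function $1-\hat\mu_z$ has no zero in $\operatorname{Re}s\ge s_1$. Inverting in the algebra with weight $e^{-s_1t}$ gives $F_z(t)=O(e^{s_1t})$.
* For $z\in\mathcal O$, its only zero in $\operatorname{Re}s\ge s_0$ is the simple zero $\Lambda=\Lambda(\log z)$, and $\operatorname{Re}\Lambda-s_0$ is bounded away from $0$.

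In the second case, $k(t):=\int_t^\infty e^{\Lambda(t-v)}\mu_z(dv)$ belongs to $\mathcal A$ and has transform $(1-\hat\mu_z(s))/(s-\Lambda)$. Put $d:=\Lambda-s_0+1$. The element $\delta_0-\mu_z+dk$ has the zero-free transform
$$(1-\hat\mu_z(s))\,\frac{s-s_0+1}{s-\Lambda},$$
so it has an inverse $r\in\mathcal A$. Then $F_z=f_0+f_1*r+d\,f_1*r*e^{\Lambda\,\cdot}$. Consequently, uniformly for $e^\lambda\in\mathcal O$,
$$\mathbf Ee^{\lambda N(t)}=C(\lambda)e^{t\Lambda(\lambda)}+O(e^{s_0t}),\qquad C(\lambda):=\frac{\hat f_1(\Lambda)}{-\hat\mu_z'(\Lambda)}.\tag{13}$$
The function $C$ is analytic, and positive for real $\lambda$.

Now write $\mathbf P(N(t)=n)$ as a Cauchy integral over $|z|=e^\lambda$, where $\Lambda'(\lambda)=n/t$. The arc outside $\mathcal O$ is exponentially negligible. On the remaining arc, (13) and Laplace's method give the formula of Theorem 3. Uniformity follows by compactness.

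The large deviation principle follows from (13) and the Gärtner–Ellis theorem. An expansion of the form (13) near $\lambda=0$, with $\Lambda''(0)>0$, gives the Berry–Esseen bound by Hwang's theorem [H]. ∎

By (13), $\mathbf EN(t)/t\to m$ and $\operatorname{Var}N(t)/t\to\sigma^2$. Regeneration gives the strong law. So Theorem 1 holds for $f=V$.

## 5. Random walk potentials. Proof of Theorem 1

### 5.1 A Poisson representation

Let $w$ be one of the walks $\pm w^\pm$. Cut it at its strict descending ladder epochs into i.i.d. cycles. Let $d_i\ge0$ be the height of cycle $i$ above its starting point, and let $\ell_i>0$ be its final drop below that point. Put
$$q(h):=\mathbf P(d_1>h),\qquad\Theta(h):=-\log q(h),\qquad d(\theta):=\inf\{h\ge0:\Theta(h)\ge\theta\}.$$
On an enlarged space we may write $d_i=d(\zeta_i)$, where the pairs $(\zeta_i,\ell_i)$ are i.i.d. and $\zeta_i$ is standard exponential.

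The upper records $\theta_1<\theta_2<\cdots$ of $(\zeta_i)$ form a Poisson process of rate $1$. Let $y_j$ be the sum of the $\ell_i$ from the $j$-th record cycle up to, but excluding, the next one. Then
$$\beta_h=\sum_jy_j\mathbf 1\{d(\theta_j)\le h\}.$$
Given the records, the $y_j$ are independent. At a record $\theta$, the size has the law of an independent sum $\ell^\theta+W^\theta$. Here $\ell^\theta$ is $\ell_1$ given $\zeta_1=\theta$, and $W^\theta$ is the sum of the $\ell_i$ preceding the first $i$ with $\zeta_i>\theta$. Thus the points $(d(\theta_j),y_j)$ form a Poisson process $\mathcal P$.

**Lemma 5.** *As $h\to\infty$, $\beta_h/h$ converges in law to its stable counterpart. So do the points of $\mathcal P/h$ with level in $(u,v]$, for any $0<u<v$.*

*Proof.* If two paths are within $\epsilon$ of each other up to a time change, on a long enough interval, then
$$\beta_{u-2\epsilon}(w)-\epsilon\le\beta_u(w')\le\beta_{u+2\epsilon}(w)+\epsilon.$$
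The limit process $\beta$ has no fixed jumps, so the functional limit theorem gives the first claim.

Let $\Pi_h$ be the intensity of the rescaled sizes at levels in $(uh,vh]$, and let $\Pi$ be its stable counterpart. By the first claim and independence of increments,
$$\int(1-e^{-py})\,\Pi_h(dy)\to\int(1-e^{-py})\,\Pi(dy)\qquad(p>0).$$
Each of these sizes stochastically dominates $\beta_{uh}/h$, so $\int e^{-py}\Pi_h(dy)\le\|\Pi_h\|\,\mathbf Ee^{-p\beta_{uh}/h}$. The last expectation has a limit as $h\to\infty$, and this limit tends to $0$ as $p\to\infty$. Hence $\|\Pi_h\|\to\|\Pi\|$, and then $\Pi_h\to\Pi$ weakly. As $u,v$ are arbitrary, the joint intensities of level and size converge weakly. ∎

In particular, $\Theta(e^{k+1})-\Theta(e^k)$ has a positive finite limit. So $K_k$ and $n_k$ have all moments bounded uniformly in $k\ge0$. From now on $c$ and $C$ denote positive constants.

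**Lemma 6.** *For $1\le\delta\le h$, each of*
$$\mathbf P(\beta_\delta>h),\qquad\mathbf P(\beta_h\le\delta),\qquad\sup_y\mathbf P(y<J_h\le y+\delta)$$
*is at most $C(\delta/h)^c$.*

*Proof.* If $\beta_\delta(w)>h$, then $w$ rises nowhere in $[\delta,h]$. So $-w$ rises throughout, and $\beta(-w)$ has no jump in $(\delta,h]$. This has probability $q(h)/q(\delta)\le C(\delta/h)^c$, with $q$ taken for $-w$.

By Lemma 5, for all large $l$ the increment of $\beta$ over block $l$ exceeds $ce^l$ with probability at least $c$. These increments are independent, which gives the second bound.

For the third bound we may assume $\delta<h/2$. Stop the walk when it first lies outside $(y+\delta-h,y]$. By (5), on the event in question it stops in $(y,y+\delta]$ or in $(y-h,y+\delta-h]$. It must then move at least $h-\delta$ towards the other end before moving more than $\delta$ in the opposite direction. So the restarted walk, or its negative, satisfies $\beta_{h/2}\le\delta$. Now apply the second bound. ∎

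### 5.2 The limit theorems

Fix $j$. By Lemma 5, Skorokhod representation, (P) and Lemma 2, the vector $(n_k,\dots,n_{k+j})$ converges in law as $k\to\infty$ to $(n_0,\dots,n_j)$ for $V$. Indeed, the limit has distinct marks at which $\Delta\ne0$. The points with level at most $\epsilon e^k$ have total size $\epsilon e^k$ times an asymptotically tight variable, so they are negligible as $\epsilon\to0$. The moment bounds give convergence of means and covariances.

For $1\le j\le k$, let $n_k^{(j)}$ be computed after deleting all points with level at most $e^{k-j}$. For $j>k$, put $n_k^{(j)}:=n_k$.

*Claim: $\|n_k-n_k^{(j)}\|_2\le Ce^{-cj}$.*

Take $j\le k$ and $\delta=e^{k-j/2}$. By (P) and Lemma 6, the deletion changes $\Delta$ by more than $\delta$ with probability at most $Ce^{-cj}$. For a mark $u$ coming from one side, condition on that side and apply Lemma 6 to $J_u$ of the other side. The endpoints of the block are handled in the same way. So the probability that $|\Delta|\le2\delta$ at some mark is at most $C\,\mathbf E(K_k+2)e^{-cj}$. Lemma 2 and the moment bounds prove the claim.

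The variable $n_k^{(j)}$ is independent of all points with level at most $e^{k-j}$. Hence $|\operatorname{Cov}(n_k,n_l)|\le Ce^{-c|k-l|}$. Dominated convergence and Section 4 give
$$\frac1t\sum_{k<t}\mathbf En_k\to m,\qquad\frac1t\operatorname{Var}\sum_{k<t}n_k\to\sigma^2.$$
Chebyshev's inequality along the squares, and monotonicity, give the strong law.

For the central limit theorem, take $j=\lceil C\log t\rceil$ with $C$ so large that replacing every $n_k$ by $n_k^{(j)}$ changes the sum by $o(1)$ in $L^2$. Split the indices into groups of length $\lfloor t^{1/5}\rfloor$, separated by gaps of length $j+1$. The gaps contribute variance $O(t^{4/5}j^2)=o(t)$. The centered group sums are independent, and their third absolute moments total $O(t^{7/5})=o(t^{3/2})$. Lyapunov's theorem applies.

Finally, $\mathbf P(\beta_{e^k}=0)\le Ce^{-ck}$. So the total discrepancy between the $n_k$ and the true numbers of jumps is integrable. Theorem 1 follows. ∎

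## 6. Proof of Theorem 2

### 6.1 Estimates for one cycle

Let $w$ be a centered walk with finite positive variance, and write $(d,\ell)=(d_1,\ell_1)$. Then $\mathbf E\ell<\infty$ [F, Chapter XVIII]. With $Z:=1+|X|$, put $\lambda_k:=\mathbf E(\ell;d\le e^k)$, which increases to $\mathbf E\ell$, and
$$\epsilon_k:=\mathbf E\big[Z\min(Z^2e^{-k},e^k)\big]+\mathbf E(\ell;\,e^k<d\le e^{k+1})+e^{-k}\mathbf E(\ell^2;\,\ell\le e^k).$$
Summing geometric series gives $\sum_{k\ge0}\epsilon_k\le C(\mathbf EZ^2+\mathbf E\ell)<\infty$.

**Lemma 7.** *Uniformly for $h\in[e^k,e^{k+1}]$,*
$$hq(h)=\lambda_k+O(\epsilon_k),\qquad\mathbf E(\ell;\ \ell>e^k,\ d\le e^{k+1})=O(\epsilon_k).$$

*Proof.* Let $\nu$ be the exit time from $[0,h]$, and let $\mathcal U$ be the expected occupation measure before $\nu$. Wald's identity gives
$$\mathbf E(\ell;d\le h)=hq(h)+\mathbf E(w(\nu)-h)^+.\tag{14}$$
In particular $q(h)\le C/h$. By duality, $\mathcal U[0,h]$ is at most the renewal function of the weak ascending ladder heights. So $\mathcal U[0,h]\le Ch$.

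For $u\le h/2$, the walk enters $[h-u,h]$ before $\nu$ with probability at most $C/h$. From any point of this interval, by the central limit theorem, it exceeds $h$ within $C(1+u)^2$ steps with probability at least $c$. Therefore, for all $u\ge0$,
$$\mathcal U[h-u,h]\le C\min\{(1+u)^2/h,\ h\}.$$
Decomposing at the last step,
$$\mathbf E(w(\nu)-h)^+\le\mathbf E\int_0^{|X|}\mathcal U[h-u,h]\,du=O(\epsilon_k).$$
With (14), this proves the first estimate. For $h=e^{k+1}$, the second expectation is at most $\mathcal U[0,h]\,\mathbf E(|X|;|X|>e^k)=O(\epsilon_k)$. ∎

### 6.2 The coupling

By Lemma 4, the Brownian points have levels $u$ of intensity $du/u$, and exponential sizes of mean $u$. We couple them with the points of the walk, independently on the two sides and in different blocks.

Fix a large $k$. Put $\Theta_k:=\Theta(e^k)$ and $u(\theta):=e^{k+\theta-\Theta_k}$. The points of the walk in block $k$ come from the records $\theta\in(\Theta_k,\Theta_{k+1}]$. For these $\theta$, Lemma 7 gives
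$$\Theta_{k+1}-\Theta_k=1+O(\epsilon_k),\qquad|d(\theta)-u(\theta)|\le C\epsilon_ke^k.\tag{15}$$
Generate the Brownian levels as $u(\theta)$ for $\theta\in(\Theta_k,\Theta_k+1]$. Use the same Poisson points on the common part of the two intervals, and call these points *matched*.

We next compare the sizes. First,
$$\int_{\Theta_k}^{\Theta_{k+1}}\mathbf E\ell^\theta\,d\theta\le\frac{\mathbf E(\ell;e^k<d\le e^{k+1})}{q(e^{k+1})}\le C\epsilon_ke^k.$$
Let $W'$ be $W^\theta$ with the terms exceeding $e^k$ replaced by $0$. Since $e^\theta=u(\theta)/(e^kq(e^k))$, Lemma 7 gives
$$\mathbf E(W^\theta-W')\le C\epsilon_ke^k,\qquad\mathbf EW'=u(\theta)(1+O(\epsilon_k)).$$

We use the following bound [PR, Theorem 2.1]. Let $W\ge0$ have finite variance, and let $W^e$, on the same space, have the equilibrium density $\mathbf P(W>x)/\mathbf EW$. Then the Wasserstein distance from $W$ to the exponential law of the same mean is at most $2\mathbf E|W^e-W|$.

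The variable $W'$ is a sum of a geometric number, starting from $0$, of i.i.d. terms $\ell'$. Laplace transforms show that its equilibrium law is that of $W'+(\ell')^e$, with independent summands. Moreover
$$\mathbf E(\ell')^e=\frac{\mathbf E\ell'^2}{2\,\mathbf E\ell'}\le C\epsilon_ke^k.$$
So under the quantile coupling of matched sizes, the mean error, integrated over $\theta$, is at most $C\epsilon_ke^k$.

Let $\delta_k$ be the sum of the level and size errors over the matched points of block $k$. Let $K$ be the number of Brownian points in this block, on this side. By the Mecke formula,
$$\mathbf E[(K+2)\delta_k]\le C\epsilon_ke^k.\tag{16}$$
By (15), the probability that block $k$ contains an unmatched point, or two points of the walk at the same level, is $O(\epsilon_k)$. Almost surely this happens for only finitely many $k$. Leave all points below the first coupled block unmatched. The total size $\Xi$ of the unmatched points is then finite.

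Let $\eta_k^\pm:=\sum_{l\le k}\delta_l^\pm$ for the two sides. By (P), up to level $e^{k+1}$,
$$|\Delta^S-\Delta^B|\le\Xi+\eta_k^++\eta_k^-.$$

For Brownian motion, $J_u^\pm$ is uniform on $[0,u]$. Condition on the whole coupled right side, and count the Brownian marks $u$ of block $k$ at which $|\Delta^B_u|\le6\eta_k^+$. An endpoint, or a mark from the right side, qualifies with probability at most $C\eta_k^+e^{-k}$. For marks from the left side, the compensation formula applies because $J^-$ is continuous and adapted. It bounds their expected number by
$$\int_{e^k}^{e^{k+1}}\frac{12\eta_k^+}{u}\,\frac{du}u\le C\eta_k^+e^{-k}.$$
By (16) and the independence of the blocks, the unconditional expected count is at most $C\sum_{l\le k}\epsilon_le^{l-k}$. This is summable in $k$.

The same argument applies to $\eta_k^-$, and to any fixed integer in place of $\eta_k^+$. By Borel–Cantelli, for all large $k$ every Brownian mark of block $k$ satisfies
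$$|\Delta^B|>2(\Xi+\eta_k^++\eta_k^-).$$
Lemma 2 now gives $n_k^S=n_k^B$ for all large $k$. Sampling the two potentials given their point processes completes the coupling. The central limit theorem in (i) follows from the Brownian one.

### 6.3 Infinite variance

In the symmetric case, (1) reads
$$m(\alpha)=\frac\alpha2+\frac{2\,\Gamma(\alpha)^4}{\Gamma(2\alpha)\Gamma(\alpha/2)^4}.$$
This function is analytic and not constant. So we can choose $\alpha_i\uparrow2$ with $m(\alpha_i)\ne4/3$. Let $X$ be symmetric with
$$\mathbf P(|X|>x)=\exp\Big(-\int_1^x\alpha(u)\frac{du}u\Big)\quad(x\ge1),\qquad\alpha(u):=\alpha_i\text{ on }[x_i,x_{i+1}).$$
Here $x_1=1$, and the $x_i\uparrow\infty$ are chosen below. The tail is regularly varying of index $-2$, so $X$ is attracted to the normal law.

Given $x_1,\dots,x_i$, let $X^{(i)}$ be defined in the same way, but with $\alpha(u)=\alpha_i$ for all $u\ge x_i$. It is attracted to the symmetric $\alpha_i$-stable law. By Theorem 1 there is $t_i\ge i$ such that, for the walk with steps $X^{(i)}$,
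$$\mathbf P\big(|N(t_i)-\tfrac43t_i|>r(t_i)\big)>1-1/i.$$
This event is determined by the steps up to the finite stopping times $\tau_{e^{t_i}}(w^\pm)$. The total variation distance between $X$ and $X^{(i)}$ is at most $x_{i+1}^{-\alpha_1}$, whatever the later choices. So if $x_{i+1}$ is large enough, the same event has probability greater than $1-2/i$ for the walk with steps $X$. This proves (ii). ∎

## References

[Br] T. Brox, A one-dimensional diffusion process in a Wiener medium. *Ann. Probab.* 14 (1986).

[C05] D. Cheliotis, Diffusion in random environment and the renewal theorem. *Ann. Probab.* 33 (2005).

[C06] D. Cheliotis, One-dimensional diffusion in an asymmetric random environment. arXiv:math/0610057.

[C15] D. Cheliotis, Metastable states in Brownian energy landscape. *Ann. Inst. H. Poincaré Probab. Statist.* 51 (2015), 917–934; arXiv:1308.6397.

[F] W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. II, 2nd ed. Wiley, 1971.

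[GLS] G. Gripenberg, S.-O. Londen and O. Staffans, *Volterra Integral and Functional Equations*. Cambridge Univ. Press, 1990.

[GP] P. Greenwood and J. Pitman, Fluctuation identities for Lévy processes and splitting at the maximum. *Adv. Appl. Probab.* 12 (1980).

[H] H.-K. Hwang, On convergence rates in the central limit theorems for combinatorial structures. *European J. Combin.* 19 (1998).

[LMF] P. Le Doussal, C. Monthus and D. S. Fisher, Random walkers in one-dimensional random environments: exact renormalization group analysis. *Phys. Rev. E* 59 (1999).

[N] A. A. Novikov, On the first passage time of an autoregressive process over a level and an application to a "disorder" problem. *Theory Probab. Appl.* 35 (1990).

[PR] E. Peköz and A. Röllin, New rates for exponential approximation and the theorems of Rényi and Yaglom. *Ann. Probab.* 39 (2011).

[R] B. A. Rogozin, The distribution of the first hit for stable and asymptotically stable walks on an interval. *Theory Probab. Appl.* 17 (1972).

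[Sa] K. Sato, *Lévy Processes and Infinitely Divisible Distributions*. Cambridge Univ. Press, 1999.

[Sc] S. Schumacher, Diffusions with random coefficients. *Contemp. Math.* 41 (1985).

[Si] Ya. G. Sinai, The limiting behavior of a one-dimensional random walk in a random medium. *Theory Probab. Appl.* 27 (1982).

[SV] P. Salminen and P. Vallois, Drawdowns of diffusions. arXiv:2411.18374.

[T] H. Tanaka, Limit distributions for one-dimensional diffusion processes in self-similar random environments. *IMA Vol. Math. Appl.* 9 (1987).

[Z] O. Zeitouni, Random walks in random environment. *Lecture Notes in Math.* 1837, Springer, 2004.
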